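# Approximate Single-Source Distance Labeling in Faulty Directed Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** A fault-tolerant single-source distance labeling assigns short labels to the vertices of a weighted digraph $G$ with source $s$. From the labels of a target $z$ and of at most $f$ failed vertices $F$, one must estimate the distance from $s$ to $z$ in $G-F$. For $f=1$, Baswana, Choudhary, Hussain and Roditty achieved stretch $1+\epsilon$ with polylogarithmic labels. To our knowledge, no scheme with this stretch and sublinear labels was known for any $f\ge2$, even in undirected graphs.

We give a scheme for every fixed $f$, with stretch $1+o(1)$ and labels of $n^{o(1)}\log W$ bits, where $W$ is the largest edge weight. It works in all digraphs, for vertex and edge faults, and answers every query correctly. One step resembles the labeling for color faults of Petruschka, Sapir and Tzalik, in which the faults store the answers for a few landmarks and a target only has to be linked to one of them.

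## 1 Introduction

A labeling scheme distributes a data structure among the vertices of a graph, so that a query is answered from the labels of the elements it mentions. In a *fault-tolerant* scheme, the query also names up to $f$ failed elements. Connectivity in undirected graphs admits labels of $\mathrm{poly}(f,\log n)$ bits [DP21, PPP24, LPS25]. For approximate distances in undirected graphs, constant stretch was recently achieved under edge faults [HLRS26] and vertex faults [Lon26].

All-pairs labels require $\Omega(n)$ bits even without faults, if the stretch is below 3 or the graph is directed. It is therefore natural to fix a source. Choudhary [Cho16] gave $O(\log^3n)$-bit labels for single-source reachability under two faults. Baswana, Choudhary, Hussain and Roditty [BCHR20] gave polylogarithmic labels for $(1+\epsilon)$-approximate single-source distances under one fault. We ask whether short labels for such distances exist under more faults.

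Related ideas appear in a different problem. Petruschka, Sapir and Tzalik [PST24] label undirected graphs for connectivity when an entire color class fails. The label of a color stores the answers for a small ruling set, and the label of a vertex takes care of its path to that set. They also recurse on the number of faults, and reduce all-pairs queries to single-source queries by sampling at geometric rates. Our landmarks and recursion resemble theirs, and we adapt their sampling of sources to directed distances, which [PST24] does not consider.

**Related Work.** Single-fault labels for approximate distances are known in planar digraphs [BCGMW25]. In the centralized setting, recent oracles handle approximate single-source distances under two faults [DG26], and strong connectivity under any fixed number of faults [ASW26]. A small oracle need not yield short labels, as [PST24] shows.

### 1.1 Our Results

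**Theorem 1.1.** *For every fixed $f$ there is $\gamma>0$ such that the following holds for all large $n$. Every $n$-vertex digraph $G$ with weights in $\{1,\dots,W\}$ and source $s$ has labels of*
$$2^{O(\log^{1-\gamma}n)}\cdot\log(2W)$$
*bits. Given the labels of a vertex $z$ and of a set $F$ of at most $f$ vertices or edges, one can compute $\hat d$ with*
$$d_{G-F}(s,z)\le\hat d\le(1+\log^{-\gamma}n)\,d_{G-F}(s,z).$$

Approximation is necessary: exact labels need $\Omega(\sqrt n)$ bits already for $f=1$ (Appendix A). We do not reach polylogarithmic length, and we bound only the label length, not the construction time.

| Faults | Stretch | Label length, for $W=\mathrm{poly}(n)$ | Reference |
|---|---|---|---|
| $f=1$ | $1+\epsilon$ | $\mathrm{polylog}\,n$ | [BCHR20] |
| any fixed $f$ | $1+o(1)$ | $n^{o(1)}$ | Theorem 1.1 |
| $f\ge1$ | exact | $\Omega(\sqrt n)$ | Appendix A |

**Techniques.** The proof is by induction on $f$, and there are two ways to eliminate a fault. A *splitter* covers the graph by two sides, each missing a fault, between which short paths rarely alternate. A *trunk* is a path containing a fault. We delete most of the trunk, and recover its distances from landmarks whose answers are stored by the faults, as in [PST24].

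The main step shows that each vertex can prepare for only $n^{o(1)}$ splitters and trunks, so that a target whose distance grows noticeably shares a suitable one with all the faults (Section 4). The induction creates instances with many sources. Sampling at geometric rates reduces them to one source (Section 6).

Several other ingredients are borrowed. Lemma 3.1 is an approximate analogue of the anti-isolation lemma for reachability [BCR18, HSW25]. Lemma 4.4 adapts the exchange argument behind the expander hierarchies of [LPS25, HSW25]. Our ball carving uses Seymour's choice of radii [Sey95], in the style of directed low-diameter decompositions [BNW22]. Repeating a decomposition that succeeds on an $n^{-\delta}$ fraction follows [MN07], and choosing a radius with small growth follows [AP90].

## 2 Preliminaries

**Notation.** Constants in $O(\cdot)$ may depend on $f$. The *roundtrip ball* of radius $a$ around $c$ is $\{v:d(c,v)+d(v,c)\le a\}$. The precision parameter $t$ is always an integer with $t\ge\max\{t_0,\log\log n\}$, where $t_0=t_0(f)$ is a large constant.

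A quantity is *$t$-small* if it is at most $n^{O(1/t)}2^{t^{O(1)}}$. If $T=t^{O(1)}$, then a $T$-small quantity raised to the power $O(T/t)$ is $t$-small. Replacing $n$ by $n\cdot t^{O(1)}$ does not affect these notions. Labels are measured in *words*, each holding an identifier or a path length of value at most $t^{O(1)}$.

**Instances.** An *instance* is a digraph $G$ with at most $n$ vertices and nonnegative lengths, a source $s$, and a set $I\not\ni s$ of *inner* vertices that no edge leaves. The other vertices are *outer*. A *port* is an outer vertex with an edge into $I$.

A *scenario* fails a set $F$ of at most $f$ inner vertices and a set $F_{\rm out}$ of at most $t$ outer vertices. The *time* $\tau(v)$ is the distance from $s$ to $v$ after both sets fail. Times of outer vertices do not depend on $F$.

**Definition 2.1.** An *$(f,t)$-scheme* labels the inner vertices. From the labels of $z\in I$ and of $F$, the decoder produces *reports* $(x,\ell)$, where $x$ is a port named in these labels. We require:

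- *Soundness.* There is a walk of length at most $\ell$ from $x$ to $z$ whose vertices after $x$ lie in $I\setminus F$.
- *Completeness.* For every $F_{\rm out}$ with $\tau(z)\le t$, some report has $\tau(x)+\ell\le\tau(z)+O(1/t)$.

The decoder never sees $F_{\rm out}$. Labels contain identifiers, and nothing is reported when $z\in F$.

**Theorem 2.2.** *For every fixed $f\ge0$, every instance has an $(f,t)$-scheme with $t$-small labels.*

*Proof of Theorem 1.1.* Edge faults become vertex faults by subdividing edges, which keeps the size polynomial. Make all vertices inner, and add an outer source with a zero-length edge to $s$.

For each power of two $D\le4nW$, multiply all lengths by $t/D$, round them up to multiples of $1/(nt)$, and apply Theorem 2.2. A word now has $O(\log n)+t^{O(1)}$ bits. The decoder returns the least reported length after scaling back, or $\infty$ if there is none. The case $z=s$ is answered directly.

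By soundness, the answer is never too small. For the scale with $D/4<d_{G-F}(s,z)\le D/2$, the error is $O(D/t^2)$. The labels have $2^{C\log n/t+t^C}\log(2W)$ bits for some constant $C$. Take $\gamma=1/(C+1)$ and $t=\lceil\log^\gamma n\rceil$. ∎

**Restrictions.** For $R\subseteq I$, the instance $G\langle R\rangle$ has all of $G$ as its outer part and a fresh copy of $G[R]$ as its inner part. Each edge $(u,v)$ with $u\notin R$ and $v\in R$ gives an edge from $u$ to the copy of $v$.

Fail $F\cup F_{\rm out}$ in the outer part, and the copies of $F\cap R$ in the inner part. Then every copy has the same time as its original, as is seen by splitting a shortest path at its last vertex outside $R$. There are at most $t+f$ outer faults.

**Separating Blocks from Points.** A *block* is a dyadic interval of integers. The following standard fact is proved in Appendix A.

**Fact 2.3.** *There is a family $\mathcal E$ of $(\log n)^{O(1)}$ subsets of $[0,n)$ such that, for every block and every $f$ points outside it, some member contains the block and none of the points.*

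## 3 Few Relevant Sources

In this section, $\Gamma$ is a digraph with source $s$ and at most $n$ vertices, and $d_F(v)=d_{\Gamma-F}(s,v)$. Fix $k,h\ge 0$ and $\sigma>0$, and put $b=2^{O((k+1)(h/\sigma+1))}$.

**Lemma 3.1 (Isolation).** *Let $x_1,\dots,x_m$ be vertices, and let $F_1,\dots,F_m$ be sets of at most $k$ vertices. Suppose that $d_{F_i}(x_i)\le h$, and $d_{F_i}(x_j)>d_{F_i}(x_i)+\sigma$ for all $j\ne i$. Then $m\le b$.*

*Proof.* Let $P_i$ be a shortest path from $s$ to $x_i$ in $\Gamma-F_i$. Losing a factor of $2h/\sigma+1$ in $m$, assume that all the lengths $|P_i|$ are within $\sigma/2$ of each other. Then $F_j$ meets $P_i$ whenever $j\ne i$.

Let $e(i,j)$ be the last vertex of $F_j$ on $P_i$. The *type* of $(i,j)$ consists of $e(i,j)$ and its distance from $s$ along $P_i$, rounded down to a multiple of $\sigma/2$. For fixed $j$ there are at most $c=k(2h/\sigma+1)$ types. Let $N(i,j)$ count the indices $i'$, including $i$, for which $(i',j)$ has the type of $(i,j)$.

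If $i'\ne i$ is such an index, then $e(i,i')$ comes strictly after $v=e(i,j)$ on $P_i$. Otherwise, follow $P_{i'}$ to $v$ and then $P_i$ to $x_i$. This walk avoids $F_{i'}$ and has length at most $|P_i|+\sigma/2\le|P_{i'}|+\sigma$, a contradiction.

Fix $i$, and sort the indices $j\neq i$ by the position of $e(i,j)$, latest first. The $q$-th index has $N(i,j)\le q$, so $\sum_j1/N(i,j)\ge\ln m$. On the other hand, $\sum_i1/N(i,j)\le c$ for each $j$. Summing in both ways gives $\ln m\le c$. ∎

**Lemma 3.2 (Representatives).** *Every vertex set $X$ has a subset $X'$ of size $O(b^2(k+1)\log n)$ with the following property. Whenever $|F|\le k$ and $\min_{x\in X}d_F(x)\le h$,*
$$\min_{x\in X'}d_F(x)\le\min_{x\in X}d_F(x)+\sigma .$$

*Proof.* Say that $x$ *suits* $F$ if $d_F(x)$ is within $\sigma$ of the minimum. In any collection of such sets $F$, some $x$ suits at least a $1/(b+1)^2$ fraction. Otherwise, sample $b+1$ sets independently and take a minimizer for each. With positive probability no minimizer suits another sampled set, contradicting Lemma 3.1. Now cover the at most $(n+1)^k$ sets greedily. ∎

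In an instance, let $d(u,v)$ be the length of a shortest fault-free path from $u$ to $v$ whose vertices after $u$ are inner. Both lemmas apply to the quantities $\tau(x)+d(x,v)$ over the ports $x$, for fixed $v$: attach to each $x$ a new leaf by an edge of length $d(x,v)$.

This proves Theorem 2.2 for $f=0$. The label of $z$ lists its representatives $x$, for $k=h=t$ and $\sigma=1/t$, together with $d(x,z)$. From now on $f\ge1$, and we assume Theorem 2.2 for fewer faults.

## 4 Trunks and Splitters

In this section, $J$ is a digraph with at most $n$ vertices, and a *fault set* has exactly $f$ vertices.

**Definition 4.1.** A *trunk* is a simple path of length at most $t$. It *serves* the fault sets that meet it.

A *splitter* consists of a set $Q$ of *hubs*, a *guard set* $Z$, and *sides* $H_1,H_2$ with $H_1\cup H_2=V(J)\setminus Q$, such that:

- **(S1)** For every fault set $F$ disjoint from $Z$, all but at most $f$ hubs are *good*. The good hubs lie outside $F$ and are pairwise within distance $1/t$ in $J-F$.
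- **(S2)** Every path in $J-Q$ of length at most $2t$ can be cut into $O(t^5)$ pieces, each contained in one side.

It *serves* $F$ if $F\cap Z=\emptyset$ and neither side contains all of $F$.

The *trivial splitter* for $(Q,Z)$ has both sides equal to $V(J)\setminus Q$. It serves the fault sets that meet $Q$ and avoid $Z$.

A *cover* is a family of trunks and splitters, each with a set of *owners*, such that every vertex owns a $t$-small number of them. We prove two covering lemmas.

**Lemma 4.2.** *There is a cover by splitters such that every fault set $F$ is served by a member owned by all vertices of $F$.*

**Lemma 4.3.** *Let $x\in V(J)$ have no incoming edges. There is a cover of $J-x$ with the following property. Let $F\not\ni x$ be a fault set and let $z\notin F$. If $d_J(x,z)\le t$ and $d_{J-F}(x,z)>d_J(x,z)+1/t$, then $F$ is served by a member owned by all vertices of $F\cup\{z\}$.*

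Throughout the section,
$$r=\frac1{(3f+30)t},\qquad\delta=\frac1{t^2},\qquad\eta=\frac\delta{20}.$$

### 4.1 Choosing the Hubs

Designate one vertex in every fault set. Given a family $\mathcal F$ of fault sets, the *weight* of a vertex set is the number of members of $\mathcal F$ whose designated vertex lies in it.

**Lemma 4.4.** *Let $a,\theta>0$. Let $Q$ be a smallest set such that every roundtrip ball of radius $a$ in $J-Q$ has weight at most $\theta$. For a fault set $F$, call $y\in Q\setminus F$ good if its roundtrip ball of radius $2a$ in $J-F$ has weight above $\theta$. Then all but at most $f$ vertices of $Q$ are good.*

*Proof.* Let $Q'$ consist of $F$ and the good vertices. Suppose that a roundtrip ball of radius $a$ in $J-Q'$ has weight above $\theta$. The closed walks of length at most $a$ joining its center to its members cannot all avoid $Q$. So one of them contains some $y\in Q\setminus Q'$. But then $y$ is good, a contradiction. Hence $Q'$ is also feasible, and $|Q|\le|Q'|$. ∎

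### 4.2 Carving Balls

Fix $Q$ and $Z$ satisfying (S1). Give each edge $(u,v)$ of length $w$ the *cost* $w+\varphi(u)-\varphi(v)$, where $\varphi:V(J)\to[0,t]$ makes all costs nonnegative. Let $\mu$ denote distance by cost in $J-Q$, and let $\mathrm{Out}(c,\rho)=\{v:\mu(c,v)\le\rho\}$. The cost of a closed walk equals its length.

Let $g=r/\kappa$, where $\kappa=\Theta(t^3)$ is a sufficiently large integer.

**Observation 4.5.** *If $\pi(v)\le\pi(u)+\mu(u,v)$ for all $u,v\notin Q$, then the sides $H_1=\{\pi\le g\}$ and $H_2=\{\pi>0\}$ satisfy (S2).*

*Proof.* Cut the path greedily into maximal pieces, alternately in $H_1$ and $H_2$. An $H_1$-piece that is neither first nor last starts at a vertex with $\pi\le0$, and is followed by a vertex with $\pi>g$. It therefore accounts for cost above $g$. The whole path costs at most $3t$, and $t/g=O(t^5)$. ∎

We build rooted *hierarchies*. A *node* consists of a vertex set $Y$ and a family $\mathcal G$ of $N$ fault sets contained in $Y$. The children of a node have disjoint vertex sets, so the nodes *visited* by a vertex form one path. Each fault set at a node is *settled* there, *dropped*, or passed to a child.

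**One ball.** Let $N\ge2$. Suppose that $\mathrm{Out}(c,\rho_0)$ meets a set that still remains in $\mathcal G$, and that $\mathrm{Out}(c,\rho_0+r)$ contains at most $(1-\eta)N$ sets of $\mathcal G$. We *carve around $c$ from $\rho_0$* as follows.

Let $m_j$ count the remaining sets that meet $\mathrm{Out}(c,\rho_0+jg)$. The numbers $u_j=\ln(N/m_j)+\eta$ are nonincreasing and lie in $[\eta,\ln N+\eta]$. Since $\ln N\le f2^t$, the choice of $\kappa$ gives some $j<\kappa$ with $u_j\le(1+\delta/4)u_{j+1}$. Put $\bar n=\min\{m_{j+1},(1-\eta)N\}$. As $\ln(N/\bar n)\ge u_{j+1}/2$, we get
$$m_j\ge m_{j+1}(\bar n/N)^{\delta/2}.\tag{1}$$

The *inner* and *outer* balls have radii $\rho=\rho_0+jg$ and $\rho+g$. Remove all $m_{j+1}$ remaining sets that meet the outer ball, and treat them as follows.

- Sets that miss the inner ball are dropped.
- The other sets contained in the outer ball form a child. There are at most $\bar n$ of them.
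- The rest are settled, and we call them *split*.

**A sequence of balls.** Carve around $c_1,\dots,c_q$ in turn, with inner radii $\rho_1,\dots,\rho_q$. The *index* of $v\in Y\setminus Q$ is the number of the first outer ball containing it, or $q+1$ if there is none. The $i$-th child receives the vertices of index $i$. The sets that still remain form child $q+1$.

Take a balanced binary tree on the indices. For each tree node, which divides its range after some index $m$, create the splitter given by Observation 4.5 for
$$\pi(v)=\min_{i\le m}\big(\mu(c_i,v)-\rho_i\big).$$
It is owned by the vertices whose index is in that range. Each vertex owns $O(\log n)$ of these splitters.

**Observation 4.6.** *Let $F$ be a split set avoiding $Q\cup Z$. It is served by a splitter owned by every vertex whose index lies between the smallest and largest index in $F$.*

*Proof.* Use the lowest tree node whose range contains both indices. One fault lies in the inner ball of the smallest index, so it has $\pi\le0$. A fault of the largest index has $\pi>g$. ∎

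**Counting.** We will maintain that a node with $N$ sets settles at least $N^{1-\delta}$ of them in its subtree. Assume this for the children. By (1), the number of sets settled among the $m_{j+1}$ removed by one ball is at least
$$m_j\bar n^{-\delta}\ge m_{j+1}N^{-\delta}(N/\bar n)^{\delta/2}.\tag{2}$$
So each ball, and also child $q+1$, settles at least an $N^{-\delta}$ fraction of its sets. The invariant thus holds at a node that drops sets only by carving.

We then build a new hierarchy for the unsettled sets, and repeat. After $O(n^{f\delta}\log n)$ hierarchies, every set has been settled.

### 4.3 Covering the Faults

*Proof of Lemma 4.2.* Use $\varphi=0$ and $Z=\emptyset$. At each node, choose a new $Q$ by Lemma 4.4 for the family $\mathcal G$, with $a=2r$ and $\theta=N/2$. The balls of any two good hubs intersect, so these hubs are within distance $8r$, and (S1) holds.

The trivial splitter, owned by $Y$, settles the sets that meet $Q$. If $N=1$, this settles the only set.

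While more than $0.9N$ sets remain, carve from radius $0$ around the designated vertex $c$ of a remaining set, chosen so that $\mathrm{Out}(c,r)$ contains at most $0.9N$ sets. Such a vertex exists. Otherwise, each candidate's ball fails to contain fewer than $0.1N$ sets. By averaging, some candidate is missed by the balls of fewer than $0.1N$ remaining sets. Its roundtrip ball of radius $2r$ in $J-Q$ then has weight above $0.7N$, contradicting the choice of $Q$.

Every child has at most $0.9N$ sets, so the depth is $O(\log n)$. Each settled set is served by a splitter owned by all its vertices. Repeating the hierarchy gives the cover. ∎

### 4.4 Covering the Target as Well

*Proof of Lemma 4.3.* Let $\varphi(v)=\min\{d_J(x,v),t\}$. Let $\mathcal T$ be a shortest-path tree from $x$ on the vertices within distance $t$. Its edges have cost zero. Given $F$, the *delay* of $v\in\mathcal T$ is $d_{J-F}(x,v)-\varphi(v)$. Hubs and trunks never include $x$. Put $a=5r$ and $B=n^{1/t}$.

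***Stages.*** A *stage* is a triple $(\mathcal F,Q,Z)$. The first stage has all the fault sets avoiding $x$, and $Q=Z=\emptyset$. Every other stage is created from a vertex $c\in\mathcal T$ and a family $\mathcal F$ whose sets lie in the roundtrip ball of radius $a$ around $c$.

Its hubs $Q$ come from Lemma 4.4, with $\theta=|\mathcal F|/B$. Choose $O(B\log n)$ designated vertices, called *anchors*, that hit every roundtrip ball of radius $2a$ and weight above $\theta$, in every graph $J-F$. There are at most $n^{f+1}$ such balls, so sampling by weight succeeds.

The trunks of the stage are the tree path to $c$, and shortest paths from $c$ to each anchor and back. Let $Z$ be their union.

If $F\cap Z=\emptyset$, every good hub is within roundtrip distance $3a$ of $c$ in $J-F$. Since $6a\le1/t$, this gives (S1). Also $c$ has delay $0$, and $\varphi(c)\le\varphi(y)+d_J(y,c)$. Hence
$$\text{every good hub }y\in\mathcal T\text{ has delay at most }3a=15r.\tag{3}$$

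***The hierarchies of a stage.*** By Fact 2.3, there are $(\log n)^{O(1)}$ sets $S\subseteq Q\cup\{x\}$, all containing $x$, such that for any hub and any $f$ other hubs, some $S$ contains the first and none of the others.

The *root* of $v\in\mathcal T\setminus(Q\cup\{x\})$ is its nearest ancestor in $Q\cup\{x\}$. Fix $S$, and let $U$ be the set of vertices whose root is in $S$. We build hierarchies for the sets of $\mathcal F$ that meet $U$ and avoid $Q\cup Z$.

A node with $N=1$ settles its set $F$ by the trivial splitter for $(\{e\},\emptyset)$, where $e\in F$. This splitter is owned by $Y$.

For $N\ge2$, call $c\in U$ *light* if $\mathrm{Out}(c,r)$ meets at most $N/2$ sets. Call it *huge* if $\mathrm{Out}(c,2r)$ contains more than $(1-\eta)N$ sets. Apply the first case that holds.

1. *Some $c\in U$ is neither light nor huge.* Carve one ball around $c$ from radius $r$. Add the tree path to $c$ as a trunk owned by $Y$. At most $N/2$ sets remain.

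2. *At most $3\eta N$ sets contain a huge vertex.* Drop them. While a set remains, take one of its vertices in $U$, which is light. Carve from radius $0$ around the highest light vertex on the tree path from its root to it. Here $\bar n\le N/2$ for every ball. By (2) and $(1-3\eta)2^{\delta/2}\ge1$, the counting invariant survives.

3. *More than $3\eta N$ sets contain a huge vertex.* Choose such a vertex $h(F)$ in each of them. Each ball $\mathrm{Out}(h(F),2r)$ fails to contain fewer than $\eta N$ sets. By averaging, some $c=h(F_0)$ lies in this ball for all but $\eta N$ of these sets $F$.

   Thus at least $\eta N$ sets satisfy both $F\subseteq\mathrm{Out}(c,2r)$ and $\mu(h(F),c)\le2r$. Settle all of them, as follows. Those with a vertex $e$ such that $\mu(e,c)>3r$ are served by the splitter for $\pi(v)=3r-\mu(v,c)$, which is owned by $Y$. The others lie in the roundtrip ball of radius $a$ around $c$ in $J-Q$. If there are any, they form a *new stage*, owned by $Y$. All unsettled sets pass to a single child with the same $Y$.

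Every child has at most $(1-\eta)N$ sets, so the depth is $O(\eta^{-1}\log n)$. A stage created from a stage other than the first has at most $|\mathcal F|/B$ sets, by the choice of $Q$. So stages are nested to depth at most $ft+2$.

***Ownership.*** The ownership defined so far is provisional. The *waypoints* of a vertex $v$ in a stage are $v$ itself, and the parents of the last $f$ hubs on its tree path, if it has one.

Every vertex owns the first stage. An owner of a stage owns its trunks and its trivial splitter. It also owns every trunk, splitter and new stage that one of its waypoints provisionally owns in the hierarchies of that stage.

A waypoint provisionally owns $n^{O(1/t^2)}2^{O(t)}$ objects in one stage, and a stage has $O(B\log n)$ trunks. Over $O(t)$ levels of stages, every vertex therefore owns a $t$-small number of objects.

***Correctness.*** Let $F$ and $z$ be as in the lemma. Consider a stage owned by all of $F\cup\{z\}$, with $F\in\mathcal F$. The first stage is one. We find a jointly owned trunk or splitter serving $F$, or a deeper stage of the same kind. If $F$ meets $Z$ or $Q$ we are done, so assume it does not.

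Let $y_0$ be the last vertex on the tree path to $z$ that is $x$ or a good hub. Let $y_1,y_2,\dots$ be the hubs after it, followed by $z$ if $z$ is not a hub. There are at most $f+1$ of these.

Put $\Delta_i=15r+3ri$. By (3), $y_0$ has delay at most $\Delta_0$, while $z$ has delay above $1/t\ge\Delta_{f+1}$. So for some $i$, the delay of $y_i$ is at most $\Delta_i$ and the delay of $y_{i+1}$ exceeds $\Delta_{i+1}$.

Let $w$ be the parent of $y_{i+1}$ if $y_{i+1}$ is a hub, and let $w=z$ otherwise. Then $w$ is a waypoint of $z$ with delay above $\Delta_{i+1}$. In particular $w\ne y_i$, so its root is $y_i$. The tree path from $y_i$ to $w$ must contain a fault $e$, and $\mu(e,w)=0$.

Choose $S$ containing $y_i$ and no other hub that is not good. Then $e,w\in U$, and the root of every vertex of $U$ has delay at most $\Delta_i$. Follow $F$ down a hierarchy for $S$ that settles it. We show that $w$ follows as well, unless a jointly owned trunk serves $F$.

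This is clear in Case 3. In Cases 1 and 2, the index of $w$ is at most that of $e$, because $\mu(e,w)=0$. Suppose it is smaller than every index in $F$. Then some center $c$ has a path to $w$ of cost at most $2r$, inside an outer ball that avoids $F$.

- In Case 1, either the trunk to $c$ serves $F$, or $c$ has delay $0$.
- In Case 2, all vertices strictly between $c$ and its root are huge. Since $F$ was not dropped, it contains none of them, so $c$ has delay at most $\Delta_i$.

Unless the trunk serves $F$, the delay of $w$ is therefore at most $\Delta_i+2r$, a contradiction.

Hence the index of $w$ lies between the smallest and largest index in $F$. If $F$ moves to a child, so does $w$. If $F$ is split, Observation 4.6 applies. If $F$ is settled in any other way, the resulting splitter or stage is provisionally owned by all of $Y$. ∎

## 5 Labels from Trunks and Splitters

Fix an instance, and let $J=G[I]$.

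### 5.1 Splitters

**Lemma 5.1.** *For every splitter of $J$, there is an $(f,t)$-scheme with $t$-small labels for the fault sets that it serves.*

*Proof.* Call a path in $J$ *tame* if it has length at most $2t$ and at most $2f$ hubs. By (S2), it consists of at most $p=O(t^5)$ pieces, each lying in one side or being a single hub.

***The layered scheme.*** Form a graph $G^+$ from the outer part of $G$ and $3p$ layers. The layers are cyclically copies of $J[H_1]$, of $J[H_2]$, and of $Q$ with no edges. Each edge $(u,v)$ of $G$ with $v\in I$ also joins every copy of $u$ to the copies of $v$ in later layers. Here the outer part precedes all layers.

Every tame path has a copy in $G^+$, and every walk in $G^+$ projects to a walk in $G$. Fail all copies of $F$, and let $\tau^+(v)$ be the least time of a copy of $v$.

Treat each layer as the inner part of an instance whose outer part is everything before it. Use precision $T=3pt$, which also bounds the number of outer faults when $t\ge t_0$ and $p\ge f$. A side layer has at most $f-1$ faults. In a hub layer, the scheme for zero faults suffices, as there are no inner edges. So Theorem 2.2 applies to every layer.

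Whenever a label names a port in an earlier layer, attach the label of that port, recursively. The decoder chains reports until it reaches a port of $G$. The nesting depth is $3p$, so the labels are $t$-small and the total error is $O(p/T)=O(1/t)$.

We obtain sound reports for every target $v$. If $\tau^+(v)\le2t$, one of them has $\tau(x)+\ell\le\tau^+(v)+O(1/t)$.

***Distances from good hubs.*** Apply the layered scheme to a second instance with inner graph $J$. Its source has a zero-length edge to a private port for each hub, and that port has a zero-length edge to its hub. For a target $v$, take the least reported length for each hub. Let $\mathrm{in}(v)$ be the $(f+1)$-st smallest of these values, or $\infty$ if there are too few. Then:

- **(a)** Some good hub reaches $v$ in $J-F$ within distance $\mathrm{in}(v)$, if this value is finite.
- **(b)** If there are more than $f$ good hubs and one of them reaches $v$ within distance $\lambda\le t$, then $\mathrm{in}(v)\le\lambda+O(1/t)$.

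Part (a) holds because any $f+1$ hubs include a good one. For (b), at least $f+1$ hubs reach $v$ within $\lambda+1/t$. Take the first $f+1$ in a shortest-path tree into $v$, ordered by distance with ancestors first. Their paths are tame. Failing the ports of any $f$ hubs leaves one of them available. So completeness gives a report of length $\lambda+O(1/t)$ from a hub outside any prescribed $f$ hubs, which proves (b).

Define $\mathrm{out}(v)$ in the same way in the reverse graph.

***Labeling.*** For each hub, add to $G^+$ a sink entered by zero-length edges from all its copies. Apply Lemma 3.2 to these sinks, with $k=t+3pf+f$, $h=2t$ and $\sigma=1/t$. This gives a $t$-small set $A\subseteq Q$. Every vertex stores its own labels in the three layered schemes, and those of all hubs in $A$.

***Answering queries.*** Output the layered reports for $z$. In addition, for each $y\in A$ and each layered report $(x,\ell)$ for $y$, output
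$$\big(x,\ \ell+\mathrm{out}(y)+1/t+\mathrm{in}(z)\big).$$
This is sound by (a) and (S1).

For completeness, let $\tau(z)\le t$ and take a shortest path to $z$. If it has at most $2f$ hubs, the layered reports suffice. Otherwise there are more than $f$ good hubs, and the path contains one. Let $y_1$ be its first good hub. The prefix up to $y_1$ has at most $f+1$ hubs, so $\tau^+(y_1)\le\tau(y_1)$.

Fail also the sinks of the at most $f$ hubs that are not good. By the choice of $A$, some good $y\in A$ has $\tau^+(y)\le\tau(y_1)+1/t$. By (b), $\mathrm{out}(y)=O(1/t)$ and $\mathrm{in}(z)\le\tau(z)-\tau(y_1)+O(1/t)$. The corresponding report is therefore accurate to $O(1/t)$. ∎

### 5.2 Trunks

Here the division of work resembles that of [PST24]: the faults store the answers for landmarks, and the target is linked to a landmark by a simpler scheme.

**Lemma 5.2.** *For every trunk $P$ of $J$, there is an $(f,t)$-scheme with $t$-small labels for the fault sets of size $f$ that meet $P$.*

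*Proof.* Number the vertices of $P$ consecutively, and view blocks as subpaths. The *landmarks* of $v\in P$ are the first vertices of the siblings of the blocks containing $v$. There are $O(\log n)$ of them.

The maximal fault-free blocks partition $P\setminus F$. Each is the sibling of a block containing a fault, so its first vertex is a landmark of some fault. For $u\in P\setminus F$, let $m(u)$ be the first vertex of its maximal fault-free block.

***Labeling.*** Take the cover of Lemma 4.2 with precision $2t$. For each splitter it owns, a vertex stores whether it lies in $Z$, $H_1$ and $H_2$. It also stores the labels given by Lemma 5.1 to itself and to its landmarks. From the labels of $F$, the decoder can then find a serving splitter and obtain sound and complete reports for every landmark of $F$.

Let $\mathcal K$ consist of all unions of at most $O(t^2)$ members of $\mathcal E$, viewed as subsets of $P$. Then $|\mathcal K|=2^{t^{O(1)}}$. For each $K\in\mathcal K$, store an $(f-1,2t)$-scheme for $G\langle I\setminus(P\setminus K)\rangle$.

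Every mention of a vertex of $P$ includes its number and its distance along $P$. All these labels are $t$-small.

***Answering queries.*** For each $K$ disjoint from $F$, the corresponding restriction has at most $f-1$ inner faults. Compute its reports $(u,\ell)$ for $z$. If $z\in P\setminus K$, use the single pair $(z,0)$ instead.

If $u$ is a port of $G$, output the pair. If $u\in P\setminus F$, combine it with each report $(x,\ell')$ for $m(u)$, and output
$$\big(x,\ \ell'+|P[m(u),u]|+\ell\big).$$
These reports are sound.

For completeness, fix a scenario with $\tau(z)\le t$. Call a maximal fault-free block *bad* if it contains a vertex $u$ with
$$\tau(u)\le t+1\quad\text{and}\quad\tau(m(u))+|P[m(u),u]|>\tau(u)+1/t.$$
Let $\psi(v)$ be $\tau(v)$ minus the distance of $v$ along $P$. This function is nonincreasing on each fault-free subpath of $P$. From one such vertex $u$ to the one in the next bad block, it falls by more than $1/t$. At these vertices it lies in $[-t,t+1]$. So there are only $O(t^2)$ bad blocks.

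By Fact 2.3, some $K\in\mathcal K$ contains all the bad blocks and no fault. For this $K$, some pair satisfies $\tau(u)+\ell\le\tau(z)+O(1/t)$. If $u$ is a port of $G$, we are done. Otherwise $u\in P\setminus K$, so its block is not bad. Going through $m(u)$ then adds only $O(1/t)$. ∎

## 6 $f$ Faults

We now prove Theorem 2.2 for $f$. Lemma 4.3 needs a single source, whereas an instance has many ports. We sample the ports at geometric rates, and use one sampled port to move the target a step backwards. Put
$$\rho=1/t^2,\qquad T=t^4,\qquad B=n^{1/t}.$$

### 6.1 Regions

For a given $F_{\rm out}$, let $C(v,\theta)$ be the set of ports $x$ with $\tau(x)+d(x,v)\le\theta$. The triangle inequality gives
$$C(u,\theta)\subseteq C(v,\theta+d(u,v)).\tag{4}$$

There are $n^{O(t)}$ such sets in total. For $i=0,\dots,t$, sample a set $X_i$ of ports at rate $\min\{1,\Theta(t\log n)/B^i\}$. By Chernoff and union bounds, we can fix the samples so that:

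- $X_i$ meets every such set of size at least $B^i$;
- $X_i$ has at most $L=O(B^2t\log n)$ elements in every such set of size at most $B^{i+2}$.

For $x\in X_i$, the *region* $R_{x,i}$ consists of the inner vertices $v$ such that, for some $F_{\rm out}$ and some $\theta\le t+2$,
$$x\in C(v,\theta)\quad\text{and}\quad|C(v,\theta+\rho)\cap X_i|\le L.$$

**Lemma 6.1.** *Every vertex lies in a $t$-small number of regions.*

*Proof.* Fix $v$ and $i$. For each $x$ with $v\in R_{x,i}$, fix a certifying pair $(F_{\rm out},\theta)$, and draw arcs from $x$ to the other members of $C(v,\theta+\rho)\cap X_i$. Out-degrees are at most $L$, so a $1/(2L+1)$ fraction of these ports is independent. By Lemma 3.1, an independent set has size $2^{t^{O(1)}}$. ∎

### 6.2 One Step

***Labeling.*** For each region $R=R_{x,i}$, let $J=G[R\cup\{x\}]$. The *regional label* of $v\in R$ contains:

1. its ancestry label and its distance in a shortest-path tree of $J$ from $x$, if that distance is at most $T$;
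2. its label in an $(f-1,T)$-scheme for $G\langle R\rangle$;
3. for each member it owns in the cover of Lemma 4.3 for $(J,x)$ with precision $T$, the name of that member, the bits needed to test whether it serves $F$, and the label of $v$ from Lemma 5.1 or 5.2 for $G\langle R\rangle$.

A regional label is $T$-small.

The *fault label* of $v$ holds all its regional labels, and is $t$-small by Lemma 6.1.

For each $i$, Lemma 3.2 gives representatives of $X_i$ for the quantities $\tau(x)+d(x,z)$, with $k=t$, $h=t+2$ and $\sigma=\rho$. The *target label* of $z$ holds its regional labels only for these pairs $(x,i)$, whenever $z\in R_{x,i}$. It is $T$-small.

***Answering queries.*** Given the target label of $z\notin F$ and the fault labels of $F$, do the following for each stored region $R=R_{x,i}$ with $d_J(x,z)\le T$.

If the tree path from $x$ to $z$ avoids $F$, output $(x,d_J(x,z))$. In addition, apply the first rule that fits.

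- If $|F\cap R|<f$, output the reports of the $(f-1,T)$-scheme.
- If a member of the cover serves $F$ and is owned by all of $F\cup\{z\}$, output the reports of its scheme.
- Otherwise, output $(x,d_J(x,z)+1/T)$.

The last rule is sound by the contrapositive of Lemma 4.3. Thus every output $(u,\ell)$ certifies a walk from $u$ to $z$ whose vertices after $u$ lie in $I\setminus F$. The vertex $u$ may be inner. To measure progress, define
$$\Phi(v)=\sum_{e\in F}\max\{0,\ \tau(v)-d(e,v)+1\}.$$

**Lemma 6.2.** *If $\tau(z)\le t+1$, then some output $(u,\ell)$ satisfies one of the following:*

1. *$u$ is a port of $G$, and $\tau(u)+\ell\le\tau(z)+O(1/t)$.*
2. *$u$ is inner, $\tau(u)+\ell\le\tau(z)+O(1/T)$, and $\Phi(u)\le\Phi(z)-\rho/2$.*

*Proof.* The set $C(z,\tau(z))$ is nonempty and $n=B^t$. So for some $j<t$, the value $\theta=\tau(z)+4j\rho$ satisfies $|C(z,\theta+4\rho)|\le B\,|C(z,\theta)|$. Choose $i$ with $B^i\le|C(z,\theta)|<B^{i+1}$. Then
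$$|C(z,\theta+4\rho)\cap X_i|\le L,\tag{5}$$
and one of the representatives $x\in X_i$ of $z$ satisfies
$$\tau(x)+d(x,z)\le\theta+\rho.\tag{6}$$

By (4)–(6), every inner vertex $v$ on a shortest path from $x$ to $z$ belongs to $R=R_{x,i}$, with threshold $\tau(x)+d(x,v)$. Hence $z\in R$ and $d_J(x,z)=d(x,z)$.

If the tree path avoids $F$, or the last rule is used, (6) gives the first alternative. Otherwise the tree path contains a fault $e$, and a scheme for $G\langle R\rangle$ reports a pair with $u\notin R$ and
$$\tau(u)+\ell\le\tau(z)+O(1/T)\le\tau(z)+\rho.$$
If $u$ is outer we are done, so let $u$ be inner.

Put $\theta'=\tau(u)+\theta-\tau(z)+2\rho$, which is at most $t+2$. By (4), $C(u,\theta'+\rho)\subseteq C(z,\theta+4\rho)$. Since $u\notin R$, (5) forces $x\notin C(u,\theta')$. Therefore
$$\tau(x)+d(x,e)+d(e,u)>\theta'.$$
By (6), we also have $\tau(x)+d(x,e)+d(e,z)\le\theta+\rho$. Subtracting gives
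$$\tau(u)-d(e,u)<\tau(z)-d(e,z)-\rho.$$

Moreover, $\tau(z)-d(e,z)\ge\tau(z)-\theta-\rho\ge-5/t$. So the term of $e$ in $\Phi$ falls by at least $\rho$. For any other fault $e'$ we have $d(e',z)\le d(e',u)+\ell$, so its term grows by $O(1/T)$. As $t\ge t_0$, the net decrease is at least $\rho/2$. ∎

### 6.3 Putting It Together

*Proof of Theorem 2.2.* If $\tau(z)\le t$, then $\Phi(z)\le f(t+1)$. So the second alternative of Lemma 6.2 can occur only $p=O(t^3)$ times in a row. These steps add a total error of $O(p/T)=O(1/t)$, which keeps all times below $t+1$. The chain thus ends with the first alternative, at a port of $G$.

***Labeling.*** The label of $v$ consists of its fault label and its target label. Whenever one of them names an inner vertex as a possible output, attach the target label of that vertex. Repeat this to depth $p$.

***Answering queries.*** Apply the step of Section 6.2 to $z$, and recursively to every inner vertex it outputs, to depth $p$. Add up the lengths along each chain, and report the chains that end at ports of $G$. Soundness holds because the certified walks concatenate. Completeness was shown above.

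***Length analysis.*** Only target labels are nested. The length is therefore a $t$-small quantity times the $(p+1)$-st power of a $T$-small quantity. Since $p=O(T/t)$, it is $t$-small. ∎

## 7 Conclusion

For any fixed number of faults, single-source distances in weighted digraphs can be approximated within $1+o(1)$ from labels of subpolynomial length. Several questions remain.

- Do polylogarithmic labels suffice for fixed $f$ and $\epsilon$, as they do for $f=1$?
- Can the labels be constructed in polynomial time? Our proof uses smallest hub sets and enumerates scenarios.
- How large can $f$ be, as a function of $n$, while the labels remain sublinear?

## Appendix A: Deferred Proofs

**Proof of Fact 2.3.** For each level $\ell\le\lceil\log n\rceil$, each of the first $\lceil f\log(2n)\rceil+1$ primes $p$, and each residue $j$ modulo $p$, take the set
$$\{i:\lfloor i/2^\ell\rfloor\equiv j\pmod p\}.$$
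Consider the block of level $\ell$ with number $\beta$, and points $i_1,\dots,i_f$ outside it. The product of the differences $\lfloor i_q/2^\ell\rfloor-\beta$ is nonzero and has absolute value below $(2n)^f$. So one of the primes does not divide it. Use that prime and $j\equiv\beta$. ∎

**Exact Labels Need $\Omega(\sqrt n)$ Bits.** We use the graph of [PP13]. Take a path $s=p_1,\dots,p_{q+1}$. For each $i\le q$, attach to $p_i$ a private path of length $2(q-i)+1$, ending at a vertex $x_i$. Add targets $z_1,\dots,z_q$ and an arbitrary set of edges $(x_i,z_j)$.

When $p_{i+1}$ fails, the distance to $z_j$ equals $2q-i+1$ exactly if the edge $(x_i,z_j)$ is present. Hence $2q$ labels determine $q^2$ arbitrary bits, in a graph with $O(q^2)$ vertices. ∎
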